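# Virtual Specialness of Shephard Groups of Type FC

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper concerns Shephard groups, which are defined like Coxeter groups except that the generators may have any finite order. Goldman has shown that those of type FC act properly and cocompactly on CAT(0) cube complexes. In Chapter 2 it is shown that these groups have a faithful representation by complex reflections, in which the product of two maximal standard parabolic subgroups is the zero set of a single matrix coefficient. In Chapter 3 this is used to prove that every Shephard group of type FC is virtually compact special, with no hyperbolicity assumption. It follows that these groups are residually finite and linear over the integers.

# 1 Introduction

## 1.1 Overview

A *diagram* consists of a finite set $S$, an integer $p_s\ge 2$ for each $s\in S$, and a label $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for each pair $s\ne t$, with $p_s=p_t$ whenever $m_{st}$ is odd. Its *Shephard group* is
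$$G=\mathrm{Sh}(S)=\langle\, S \mid s^{p_s}=1,\ \ \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for } m_{st}<\infty\,\rangle .$$
Taking every $p_s=2$ gives the Coxeter groups, and taking every $m_{st}\in\{2,\infty\}$ gives the graph products of finite cyclic groups. The name comes from Shephard's regular complex polytopes [18], whose symmetry groups were shown by Coxeter to have presentations of this form ([6], [7]).

A subset $T\subseteq S$ is again a diagram. We write $\mathrm{Sh}(T)$ for its Shephard group and $G_T$ for the subgroup of $G$ generated by $T$, and we abbreviate $G_{S\setminus\{s\}}$ to $G_{\hat s}$. We call $T$ *complete* if all its labels are finite. The diagram is *of type FC* if $\mathrm{Sh}(T)$ is finite for every complete $T$. Words such as *connected* and *component* refer to the graph which joins $s$ and $t$ when $m_{st}\geq 3$.

Much of the theory of Coxeter groups rests on the theorem of Tits that their reflection representation is faithful. The proof uses the fact that a real mirror has two sides. A complex mirror does not, and correspondingly less is known about infinite Shephard groups. Goldman [8], adapting a construction of Charney and Davis [5], proved that Shephard groups of type FC act properly and cocompactly on CAT(0) cube complexes. Such an action does not in itself produce any finite quotients, as the examples of Burger and Mozes [4] show (see also Wise [19]).

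The property which does produce them is virtual specialness, introduced by Haglund and Wise [11]. They proved that Coxeter groups are virtually special [12], and graph products of finite cyclic groups are linear by the work of Hsu and Wise [13]. Agol's theorem [1] applies to those of Goldman's groups which are hyperbolic, and there are relatively hyperbolic versions ([10], [16]). In general, however, these groups contain many overlapping products of free groups. It is natural to ask whether they are all virtually special. As far as we are aware, even their residual finiteness has been open.

The main result of this paper, Theorem 3.3.3, answers this question: *every Shephard group of type FC is virtually compact special.*

The idea is to find a substitute for the two sides of a mirror. In Section 2.2 we attach to each $g\in G$ a matrix $(c_{st}(g))$ of coefficients of a reflection representation. In Sections 2.3–2.5 we prove that
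$$c_{st}(g)=0\iff g\in G_{\hat s}G_{\hat t}.$$
For Coxeter groups this is the usual positivity of roots. For the exceptional finite Shephard groups, integrality takes the place of positivity. To pass from complete diagrams to arbitrary ones we use transcendental parameters, a device familiar from representations of amalgamated products [17]. This gives linearity (Theorem 2.5.3) for a somewhat larger class than type FC.

Haglund and Wise ([11], [12]) observed that specialness is governed by the separability of hyperplane stabilisers and of their double cosets. In Chapter 3 we will see that the displayed equivalence supplies what is needed, and that a congruence subgroup is already special. An example is worked out in Section 3.4.

## 1.2 Finite Shephard groups

Put $\zeta_s=e^{2\pi i/p_s}$, and for $3\le m_{st}<\infty$ put
$$\kappa_{st}=-\zeta_s-\zeta_t-2\cos(2\pi/m_{st})\,e^{\pi i(1/p_s+1/p_t)} .$$
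This is an algebraic integer, equal to $4\cos^2(\pi/m_{st})$ when $p_s=p_t=2$. A *Cartan matrix* for $S$ is a complex matrix $A=(a_{st})$ such that:

- **(A1)** $a_{ss}=\zeta_s-1$;
- **(A2)** $a_{st}=0$ if $m_{st}=2$;
- **(A3)** $a_{st}a_{ts}=\kappa_{st}$ if $3\le m_{st}<\infty$.

Let $V$ be the complex vector space with basis $\alpha_s$ ($s\in S$), and let $V_T$ be the span of the $\alpha_s$ with $s\in T$. Define linear forms by $f_s(\alpha_t)=a_{st}$ and reflections by
$$r_s(x)=x+f_s(x)\alpha_s .$$

We use Coxeter's notation $p_1[m_1]p_2[m_2]\cdots p_n$ for a diagram whose graph is a path. We will need the following classical result ([6], [7], [15]; see also [8]).

**Theorem 1.2.1.** *Let $S$ be a connected diagram with $\mathrm{Sh}(S)$ finite. Then $S$ is one of the following.*

- **(T1)** *The diagram of a finite Coxeter group.*
- **(T2)** *$p[4]2[3]2\cdots[3]2$, with $n\ge1$ nodes.*
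- **(T3)** *$3[3]3$, $4[3]4$, $5[3]5$, $3[4]3$, $4[4]3$, $5[4]3$, $3[5]3$, $3[6]2$, $4[6]2$, $5[6]2$, $3[8]2$ or $3[10]2$.*
- **(T4)** *$3[3]3[3]3$, $2[4]3[3]3$ or $3[3]3[3]3[3]3$.*

*For any Cartan matrix, $s\mapsto r_s$ is a faithful representation of $\mathrm{Sh}(S)$ on $V$. In case (T2) it is the standard representation of the group of monomial matrices whose non-zero entries are $p$th roots of unity. The groups $3[3]3$ and $3[3]3[3]3$ have orders $24$ and $648$.*

All of these graphs are trees. Any two Cartan matrices for one of them therefore differ by a rescaling $\alpha_s\mapsto\lambda_s\alpha_s$, $f_s\mapsto\lambda_s^{-1}f_s$.

Observe also that $A$ is invertible whenever $\mathrm{Sh}(S)$ is finite. Indeed, for an invariant positive definite Hermitian form we have $\ker f_s=\alpha_s^\perp$, so these kernels intersect trivially.

## 1.3 Special cube complexes

A cube complex is *non-positively curved* if its vertex links are flag simplicial complexes. It is CAT(0) if it is also simply connected [3, II.5].

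Let $\Theta$ be a finite simplicial graph. Its *Salvetti complex* has one vertex, an oriented loop for each vertex of $\Theta$, and a torus for each clique. Its fundamental group is the right-angled Artin group of $\Theta$.

A combinatorial map between non-positively curved cube complexes is a *local isometry* if it satisfies two conditions on each vertex link: it is injective on vertices, and it sends non-adjacent vertices to non-adjacent vertices. Such a map is injective on fundamental groups.

A compact non-positively curved cube complex is *special* if it admits a local isometry to a Salvetti complex. By [11] this is equivalent to the definition in terms of hyperplanes. A group is *virtually compact special* if some finite index subgroup is the fundamental group of such a complex.

# 2 The Reflection Representation

## 2.1 Outline of chapter

We will call a diagram *admissible* if every connected complete subset $T$ either has $\mathrm{Sh}(T)$ finite or has $p_s=2$ for all $s\in T$. Diagrams of type FC are admissible, as are subsets of admissible diagrams. Throughout this chapter $S$ is admissible.

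The coefficients $c_{st}$ are defined in Section 2.2. In Section 2.3 we find their zeros for Coxeter groups and for types (T2) and (T3). Type (T4) is dealt with in Section 2.4, and infinite labels in Section 2.5.

## 2.2 Coefficient matrices

We fix a symmetric Cartan matrix as follows. If $3\le m_{st}<\infty$, then $a_{st}=a_{ts}$ is a square root of $\kappa_{st}$, chosen to be positive when $p_s=p_t=2$. The entries $a_{st}=a_{ts}$ with $m_{st}=\infty$, one for each unordered pair, are algebraically independent over $\overline{\mathbb Q}$. Let $R\subseteq\mathbb C$ be the ring generated by the entries of $A$.

Enlarge $V$ to a space $M$ by adjoining basis vectors $\beta_t$ ($t\in S$), and extend the forms by $f_s(\beta_t)=\delta_{st}$. Put $\rho(s)x=x+f_s(x)\alpha_s$ for $x\in M$.

**Lemma 2.2.1.** *This defines a representation $\rho:G\to \mathrm{GL}_{2|S|}(R)$.*

*Proof.* Each defining relation involves a complete set $T$ with at most two elements. For such a set $\mathrm{Sh}(T)$ is finite, so the $T\times T$ block of $A$ is invertible and
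$$M=V_T\oplus\bigcap_{s\in T}\ker f_s .$$
The relation holds on the first summand by Theorem 1.2.1 (or trivially, if the label is $2$). The elements of $T$ fix the second summand pointwise. ∎

We write $gx$ for $\rho(g)x$, and define the matrix $C(g)=(c_{st}(g))$ by
$$g\beta_t-\beta_t=\sum_{s\in S}c_{st}(g)\,\alpha_s .$$
Each $c_{st}(g)$ is thus an entry of $\rho(g)$. We denote the matrix units by $E_{st}$.

**Lemma 2.2.2.** *Let $g,h\in G$.*

1. *$C(s)=E_{ss}$ and $C(gh)=C(g)+C(h)+C(g)AC(h)$.*
2. *If $g\in G_T$, then $C(g)$ vanishes outside the $T\times T$ block. This block is the coefficient matrix of any preimage of $g$ in $\mathrm{Sh}(T)$. Its entries are integer polynomials in the $a_{uv}$ with $u,v\in T$.*
3. *The function $c_{st}$ is constant on each double coset $G_{\hat s}\,g\,G_{\hat t}$. In particular it vanishes on $G_{\hat s}G_{\hat t}$.*

*Proof.* For a matrix $C$, consider the map $x\mapsto x+\sum_{u,v}c_{uv}f_v(x)\alpha_u$. The composite of the maps given by $C$ and $C'$ is the map given by $C+C'+CAC'$. Since $\rho(s)$ is given by $E_{ss}$ and every element of $G_T$ is a positive word in $T$, we obtain (1) and (2).

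If $h\in G_{\hat s}$, then row $s$ of $C(h)$ is zero, so $C(hg)$ and $C(g)$ have the same row $s$. Similarly, right multiplication by $G_{\hat t}$ does not change column $t$. This gives (3). ∎

We will say that $S$ is *separated* if, for all $s,t\in S$ and $g\in G$,
$$c_{st}(g)=0\ \Longrightarrow\ g\in G_{\hat s}G_{\hat t}.$$
The case $s=t$ is included, the conclusion then being $g\in G_{\hat s}$.

## 2.3 Complete diagrams

**Lemma 2.3.1.** *If every component of $S$ is separated, then so is $S$.*

*Proof.* The group is the direct product of the groups of the components, and $C(g)$ is block diagonal accordingly. If $s$ and $t$ lie in different components, then $G_{\hat s}G_{\hat t}=G$. Otherwise the assertion concerns only the component containing them. ∎

**Lemma 2.3.2.** *A complete diagram with every $p_s=2$ is separated.*

*Proof.* The forms $f_s$ are linearly independent on $M$, and $f_u\circ\rho(s)=f_u+a_{us}f_s$. Their span is therefore the geometric representation of the Coxeter group $G$, with the $f_s$ as simple roots. We use two standard facts [14, 5.4 and 5.13].

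- If $\ell(uh)>\ell(h)$, then $f_u\circ\rho(h)$ is a positive root, and so $f_u(h\beta_t)\ge0$.
- The stabiliser of $\beta_t$ is $G_{\hat t}$, because $\beta_t$ defines a point of the closed fundamental chamber lying on every wall except that of $t$.

By Lemma 2.2.2(3) we may suppose that $g$ has minimal length in $gG_{\hat t}$. Let $uh$, with $u\in S$, be a suffix of a reduced word for $g$. Then $uh$ has minimal length in its own coset, so $uh\beta_t\ne h\beta_t$. Hence $uh\beta_t-h\beta_t$ is a strictly positive multiple of $\alpha_u$. Summing over the suffixes, we see that $c_{st}(g)>0$ whenever $s$ occurs in the word. Thus $c_{st}(g)=0$ forces $g\in G_{\hat s}$. ∎

For the rest of this section and the next, $S$ is connected and $G$ is finite. Choose an invariant positive definite Hermitian form on $V$, and let $w_t\in V$ be the vectors with $f_s(w_t)=\delta_{st}$. They form a basis, and $w_t\perp\alpha_s$ exactly when $s\neq t$. Since $\beta_t-w_t$ is fixed by $G$, we have
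$$gw_t-w_t=\sum_s c_{st}(g)\alpha_s,\qquad c_{st}(g)=\frac{\langle gw_t-w_t,\,w_s\rangle}{\langle\alpha_s,w_s\rangle}.\tag{1}$$
This has the following consequences.

- **(U1)** $c_{st}(g)=0$ if and only if $\langle gw_t,w_s\rangle=\langle w_t,w_s\rangle$, if and only if $c_{ts}(g^{-1})=0$.
- **(U2)** If $g$ fixes $w_s$, then $c_{st}(g)=0$ for every $t$.
- **(U3)** If $c_{tt}(g)=0$, then $g$ fixes $w_t$, by the equality case of the Cauchy–Schwarz inequality.

To prove that $S$ is separated it is therefore enough to check two things.

- **(S1)** The stabiliser of each $w_t$ is $G_{\hat t}$.
- **(S2)** Each pair of distinct nodes can be ordered as $(s,t)$ so that $c_{st}(g)=0$ implies $gw_t\in G_{\hat s}w_t$.

Rescaling the Cartan matrix only multiplies the $w_t$ and the $c_{st}$ by non-zero constants. We may therefore use whichever Cartan matrix is convenient.

**Lemma 2.3.3.** *Diagrams of type (T2) are separated.*

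*Proof.* Number the nodes $0,\dots,n-1$. Node $0$ multiplies the first coordinate of $\mathbb C^n$ by $e^{2\pi i/p}$, and node $k\ge1$ exchanges coordinates $k$ and $k+1$. Up to a scalar, $w_k$ is the indicator vector of $I_k=\{k+1,\dots,n\}$. Its stabiliser is the product of the monomial group on the first $k$ coordinates with $\mathrm{Sym}(I_k)$. This is $G_{\hat k}$, which gives (S1).

Let $s<t$. Then $\langle gw_t,w_s\rangle$ is a sum of at most $|I_t|$ roots of unity, while $\langle w_t,w_s\rangle=|I_t|$. If the two are equal, then $gw_t$ is the indicator vector of a subset of $I_s$ of size $|I_t|$. It therefore lies in $\mathrm{Sym}(I_s)w_t\subseteq G_{\hat s}w_t$. This gives (S2). ∎

**Lemma 2.3.4.** *Diagrams of type (T3) are separated.*

*Proof.* Let $S=\{s,t\}$, in either order, and suppose that $c_{st}(g)=0$. Then $gw_t=w_t+c\alpha_t$, where $c=c_{tt}(g)$ is an algebraic integer by Lemma 2.2.2(2). Put
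$$\eta=f_t(gw_t)=1+c(\zeta_t-1).$$
The decomposition $V=\mathbb C\alpha_t\oplus\ker f_t$ is orthogonal. The vectors $gw_t$ and $w_t$ have the same length and the same component in $\ker f_t$, so $|\eta|=|f_t(w_t)|=1$.

Applying an automorphism of $\overline{\mathbb Q}$ to all the matrices gives another finite group, which is unitary for some positive definite form. The same argument applies to it. Thus every conjugate of $\eta$ has modulus one, and $\eta$ is a root of unity by Kronecker's theorem.

In type (T3), $p_t$ is a power $q^k$ of a prime $q$. Let $v$ be a valuation of $\overline{\mathbb Q}$ with $v(q)=1$. For a root of unity $\xi\ne1$, we have $v(\xi-1)=1/\varphi(q^j)$ if $\xi$ has order $q^j$, and $v(\xi-1)=0$ if its order is not a power of $q$. Since $v(\eta-1)\ge v(\zeta_t-1)$, it follows that $\eta=\zeta_t^{\,j}$ for some $j$. Hence $gw_t=t^jw_t$, which proves (S2) for both orders.

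Now suppose that $g$ fixes $w_s$. By (U2) and the above, $gw_t=t^jw_t$ for some $j$. Then $t^{-j}g$ fixes both $w_s$ and $w_t$, so $g=t^j$. This is (S1). ∎

## 2.4 The three Eisenstein groups

Let $\varepsilon=e^{2\pi i/3}$, $\mathcal E=\mathbb Z[\varepsilon]$ and $\theta=1-\varepsilon$. Then $\mathcal E/\theta\mathcal E\cong\mathbb F_3$, and the units congruent to $1$ modulo $\theta$ are $1,\varepsilon,\varepsilon^2$.

Let $S$ be of type (T4) and fix $t\in S$. We choose a Cartan matrix over $\mathcal E$, depending on $t$.

- On an edge $3[3]3$ we have $\kappa=-\varepsilon$, and we take both entries to be units.
- On the edge $2[4]3$ we have $\kappa=\theta$. If $u$ is the end of this edge nearer to $t$ and $v$ is the other end, we take $a_{vu}=1$ and $a_{uv}=\theta$.

Put $L_U=\sum_{u\in U}\mathcal E\alpha_u$. By (1) and Lemma 2.2.2(2), $gw_t-w_t\in L_S$ for every $g\in G$.

Let $U\subsetneq S$ be connected with $t\in U$, and let $w$ be the orthogonal projection of $w_t$ to $V_U$. It is determined by $f_u(w)=\delta_{ut}$ for $u\in U$, and its orbit $G_Uw$ lies in $w+L_U$. Borrowing a word from Lie theory, we call $(U,t)$ *minuscule* if $G_Uw$ is precisely the set of shortest vectors of $w+L_U$.

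**Lemma 2.4.1.** *If $|U|\le2$, then $(U,t)$ is minuscule. If the diagram $3[3]3[3]3$ satisfies (S1), then $(U,t)$ is also minuscule when $U=3[3]3[3]3$ and $t$ is an end node.*

*Proof.* Multiplying the $\alpha_u$ by units does not affect the assertion. We go through the cases.

*One node.* Here $w+L_U=(1+(\zeta_t-1)\mathcal E)\,w$, and $\zeta_t-1$ is $-\theta$ or $-2$. The shortest vectors correspond to the units congruent to $1$ modulo $\zeta_t-1$. These are the powers of $\zeta_t$.

*The diagram $2[4]3$.* Let the node of order two exchange the coordinates of $\mathbb C^2$, and let the node of order three multiply the first coordinate by $\varepsilon$.

If $t$ has order three, the roots are $\theta e_1$ and $\theta(e_2-e_1)$. So $L_U=\theta\mathcal E^2$ and $w=(-1,-1)$. The shortest vectors of the coset are the nine vectors $(-\varepsilon^i,-\varepsilon^j)$, and they form one orbit.

If $t$ has order two, the roots are $e_1-e_2$ and $-\theta e_1$, and $w=e_2$. The coset is $\{x\in\mathcal E^2: x_1+x_2\equiv1 \bmod\theta\}$. Its shortest vectors are the six vectors $\varepsilon^ie_j$, and they form one orbit.

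For the remaining cases we realise $3[3]3[3]3$ in $\mathbb C^3$, with the standard Hermitian form, by
$$\alpha_1=\theta e_1,\qquad \alpha_2=(1,1,1),\qquad \alpha_3=\theta e_2 .$$
Then $f_1(x)=-x_1$, $f_2(x)=-\theta(x_1+x_2+x_3)/3$ and $f_3(x)=-x_2$. The non-zero off-diagonal Cartan entries are the units $-1$ and $\varepsilon$, as required. By symmetry we may take $t=1$.

*The diagram $3[3]3$.* With $U=\{1,2\}$ we have
$$L_U=\{(a,b,b): a,b\in\mathcal E,\ a\equiv b\bmod \theta\},\qquad w=(-1,\tfrac12,\tfrac12).$$
A vector of the coset has squared length $|a-1|^2+\tfrac12|2b+1|^2$, and $|2b+1|^2$ is an odd integer.

- If $|2b+1|^2=1$, then $b\in\{0,-1\}$, so $a-1\not\equiv0\bmod\theta$. The squared length is at least $3/2$, with equality for three values of $a$ for each $b$.
- If $|2b+1|^2=3$, then $b\in\{\varepsilon,\varepsilon^2\}$. The squared length is at least $3/2$, with equality only for $a=1$.
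- Otherwise the squared length exceeds $3/2$.

There are thus eight shortest vectors, one of which is $w$. By (S1) for $3[3]3$, proved in Lemma 2.3.4, the orbit of $w$ has $24/3=8$ elements.

*The diagram $3[3]3[3]3$.* Here
$$L_U=\{x\in\mathcal E^3: x_1\equiv x_2\equiv x_3\bmod\theta\},\qquad w=(-1,0,1).$$
Modulo $\theta$, a vector of the coset is $(-1,0,1)$, $(0,1,-1)$ or $(1,-1,0)$. Its squared length is therefore at least $2$, with equality for $3\cdot9=27$ vectors. By (S1), the orbit of $w$ has $648/24=27$ elements. ∎

**Lemma 2.4.2.** *Let $t\in T\subsetneq S$, and let $U$ be the component of $T$ containing $t$. Suppose that $(U,t)$ is minuscule. If $gw_t-w_t\in V_T$, then $gw_t\in G_Uw_t$.*

*Proof.* We have $gw_t-w_t\in L_S\cap V_T=L_T$. Write this vector as $d+d'$, with $d\in L_U$ and $d'\in L_{T\setminus U}$. The spaces $V_U$ and $V_{T\setminus U}$ are orthogonal, and $w_t-w$ is orthogonal to both. The equation $|gw_t|=|w_t|$ therefore becomes
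$$|w+d|^2+|d'|^2=|w|^2 .$$
Since $(U,t)$ is minuscule, $d'=0$ and $w+d=hw$ for some $h\in G_U$. As $h$ fixes $w_t-w$, we obtain $gw_t=hw_t$. ∎

**Proposition 2.4.3.** *Diagrams of type (T4) are separated.*

*Proof.* We run the following argument first for the two diagrams with three nodes, where only the unconditional part of Lemma 2.4.1 is needed. We then run it for the diagram with four nodes.

We claim that if $T\subsetneq S$ and $g$ fixes $w_u$ for every $u\notin T$, then $g\in G_T$. For $T=\emptyset$ this is faithfulness. Otherwise let $t$ be an end node of a component of $T$. By (U2), $gw_t-w_t\in V_T$. Lemmas 2.4.1 and 2.4.2 give $h\in G_T$ such that $h^{-1}g$ fixes $w_t$. This element still fixes every $w_u$ with $u\notin T$, so the claim follows by induction on $|T|$. In particular (S1) holds.

Now let $s\ne t$ and $c_{st}(g)=0$, so that $gw_t-w_t\in V_{S\setminus\{s\}}$. Lemma 2.4.2 gives $gw_t\in G_{\hat s}w_t$, unless $t$ is the middle node of $S\setminus\{s\}=3[3]3[3]3$. Numbering the four nodes along the path, the exceptions are $(s,t)=(1,3)$ and $(4,2)$. The reversed pairs $(3,1)$ and $(2,4)$ are not exceptions, so (S2) holds. ∎

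## 2.5 Infinite labels

**Proposition 2.5.1.** *Every admissible diagram is separated.*

*Proof.* For complete diagrams this follows from Theorem 1.2.1 and the previous two sections. We proceed by induction on $|S|$. Suppose that $m_{uv}=\infty$, and put $x=a_{uv}$ and $S_0=S\setminus\{u,v\}$. By Lemma 2.2.2(2), the induction hypothesis applies to the elements of $G_{\hat u}$ and of $G_{\hat v}$, and their coefficient matrices do not involve $x$.

Let $g\notin G_{\hat s}G_{\hat t}$. We must show that $c_{st}(g)\neq0$, and by Lemma 2.2.2(3) we may replace $g$ by any element of $G_{\hat s}gG_{\hat t}$. Choose this element, and an expression
$$g=g_1g_2\cdots g_n,\qquad g_i\in G_{\hat u}\cup G_{\hat v},$$
so that $n$ is as small as possible. Then $n\geq1$.

Suppose that $n=1$, say $g\in G_{\hat v}$. Then $v\notin\{s,t\}$, since $g\notin G_{\hat s}G_{\hat t}$. Hence $c_{st}(g)\ne0$ by the induction hypothesis for $S\setminus\{v\}$.

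Suppose that $n\ge2$. By minimality, each $g_i$ lies in exactly one of the two subgroups, and consecutive factors lie in different ones. Put $e_i=u$ if $g_i\in G_{\hat v}$, and $e_i=v$ if $g_i\in G_{\hat u}$. Lemma 2.2.2(1) gives
$$C(g)=\sum_{k\ge1}\ \sum_{i_1<\dots<i_k}C(g_{i_1})\,A\,C(g_{i_2})\,A\cdots A\,C(g_{i_k}).$$
The part of $A$ involving $x$ is $x(E_{uv}+E_{vu})$. Hence $c_{st}(g)$ is a polynomial in $x$ of degree at most $n-1$, and the coefficient of $x^{n-1}$ is
$$c_{se_1}(g_1)\,\Big(\prod_{1<i<n}c_{e_ie_i}(g_i)\Big)\,c_{e_nt}(g_n).$$
Each middle factor is non-zero by induction, because $g_i\notin G_{S_0}$.

For the first factor, say $g_1\in G_{\hat v}$, so that $e_1=u$. We have $s\ne v$, as otherwise $g_1$ could be removed. If $c_{su}(g_1)=0$, then by induction $g_1\in G_{\hat s}G_{S_0}$. We could then remove the part in $G_{\hat s}$ and absorb the rest into $g_2$, contradicting minimality. So the first factor is non-zero, and in the same way so is the last.

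Since $x$ is transcendental over the field generated by the other entries of $A$, we conclude that $c_{st}(g)\ne0$. ∎

**Corollary 2.5.2.** *Let $J\subseteq S$, $t\in S$ and $g\in G$.*

1. *$g\in G_{S\setminus J}$ if and only if $c_{ss}(g)=0$ for all $s\in J$. In particular $\bigcap_{s\in J}G_{\hat s}=G_{S\setminus J}$.*
2. *If $c_{st}(g)=0$ for all $s\in J$, then $g\in G_{S\setminus J}\,G_{\hat t}$.*

*Proof.* We use induction on $|J|$, the empty case being trivial. Pick $s\in J$.

For (1), one direction is Lemma 2.2.2(2). For the other, Proposition 2.5.1 gives $g\in G_{\hat s}$, and we apply the induction hypothesis in the diagram $S\setminus\{s\}$.

For (2), if $s=t$ then $g\in G_{\hat t}$ and we are done. Otherwise $g=g'h$ with $g'\in G_{\hat s}$ and $h\in G_{\hat t}$. The matrices $C(g)$ and $C(g')$ have the same column $t$, so the induction hypothesis applies to $g'$ in the diagram $S\setminus\{s\}$. ∎

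The ring $R$ is a finitely generated integral domain. Given finitely many non-zero elements of $R$, there is therefore a homomorphism from $R$ to a finite field which kills none of them. Combining this with the above we have the following.

**Theorem 2.5.3.** *Let $S$ be admissible. Then $\rho$ is faithful, and $\mathrm{Sh}(T)\to G_T$ is an isomorphism for every $T\subseteq S$. The subgroups $G_T$ and the products $G_{\hat s}G_{\hat t}$ are closed in the profinite topology of $G$.*

*Proof.* If $\rho(g)=1$, then $C(g)=0$, so $g=1$ by Corollary 2.5.2(1) with $J=S$. An element of the kernel of $\mathrm{Sh}(T)\to G_T$ has zero coefficient matrix, so it is trivial for the same reason.

The sets in the last assertion are defined by the vanishing of certain entries of $\rho$. An entry which does not vanish remains non-zero in some finite quotient of $R$, so these sets are closed. ∎

# 3 The Cube Complex

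## 3.1 Outline of chapter

In this chapter $S$ is of type FC. In Section 3.2 we recall the cube complex on which $G$ acts. In Section 3.3 we label its edges by cosets in a finite quotient of $G$, and show that the labelling defines a local isometry to a Salvetti complex. Section 3.4 gives an explicit finite quotient for one family of examples.

## 3.2 The complex of cosets

Let $X$ be the following cube complex ([5], [8]). Its vertices are the pairs $(gG_T,T)$, where $g\in G$ and $T$ is complete, the empty set included. For each such vertex and each complete $U\supseteq T$ there is a cube with vertices
$$(gG_{T'},T'),\qquad T\subseteq T'\subseteq U .$$
The edge from $(gG_T,T)$ to $(gG_{T\cup\{s\}},T\cup\{s\})$ is said to have *type* $s$, and it is oriented towards the larger set. The group $G$ acts on $X$, preserving types and orientations. There are finitely many orbits of cubes, and the stabilisers are conjugates of the finite groups $G_T$.

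The edges at a vertex $(gG_T,T)$ are of two kinds.

- There is one *upward* edge for each $s\notin T$ such that $T\cup\{s\}$ is complete.
- For each $s\in T$, there is one *downward* edge for each coset $hG_{T\setminus\{s\}}$ in $G_T$. Its other end is $(ghG_{T\setminus\{s\}},T\setminus\{s\})$.

We see from the definition when two distinct edges at this vertex span a square.

- **(X1)** An upward edge and a downward edge always do.
- **(X2)** Two upward edges, of types $s$ and $t$, do so exactly when $m_{st}<\infty$.
- **(X3)** Two downward edges do so exactly when their types differ and their cosets meet.

The next result is due to Goldman [8]. We include a proof, since it follows quickly from Chapter 2.

**Proposition 3.2.1.** *The complex $X$ is CAT(0).*

*Proof.* By its presentation, $G$ is the direct limit of the groups $\mathrm{Sh}(T)$ over the poset of complete subsets. These groups embed in $G$ by Theorem 2.5.3. The poset has a least element, so its realisation is contractible. The complex $X$ is the development of this simple complex of groups, and is therefore simply connected [3, II.12.20].

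The link of $(G_T,T)$ is the join of an upward part and a downward part. The upward part is flag, because completeness is a condition on pairs.

The simplices of the downward part are the cosets $hG_{T\setminus J}$ with $h\in G_T$ and $\emptyset\ne J\subseteq T$. By Corollary 2.5.2(1), such a simplex is determined by its vertices $hG_{T\setminus\{s\}}$, $s\in J$. It remains to show that cosets $h_iG_{T\setminus\{s_i\}}$, $1\le i\le k$, of distinct types which meet pairwise have a common element.

By induction and translation we may assume that $h_1=\dots=h_{k-1}=1$. Then $h_k\in G_{T\setminus\{s_i\}}G_{T\setminus\{s_k\}}$, and so $c_{s_is_k}(h_k)=0$, for each $i<k$. Corollary 2.5.2(2), applied in the diagram $T$, shows that the last coset meets $G_{T\setminus\{s_1,\dots,s_{k-1}\}}$, as required. ∎

## 3.3 A special quotient

There are only finitely many numbers $c_{st}(h)$ with $h\in G_T$ and $T$ complete. Choose a homomorphism $\pi:R\to\mathbb F$ to a finite field such that, for all of these numbers,
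$$\pi(c_{st}(h))=0\ \Longrightarrow\ c_{st}(h)=0 .\tag{2}$$
Let $Q$ be the image of $G$ in $\mathrm{GL}_{2|S|}(\mathbb F)$ and let $N$ be the kernel. We write $\bar g$ for the image of $g$, and $Q_{\hat s}$ for the image of $G_{\hat s}$.

**Lemma 3.3.1.** *Let $T$ be complete, $h\in G_T$ and $s,t\in T$. If $\bar h\in Q_{\hat s}Q_{\hat t}$, then $h\in G_{T\setminus\{s\}}G_{T\setminus\{t\}}$. Moreover, $N$ acts freely on $X$.*

*Proof.* The element $\pi(c_{st}(g))$ is an entry of the matrix $\bar g$, and by Lemma 2.2.2(3) this entry vanishes on $Q_{\hat s}Q_{\hat t}$. So $c_{st}(h)=0$ by (2), and the first assertion follows because $T$ is separated.

If $h\in N\cap G_T$, then (2) gives $C(h)=0$, so $h=1$. Since $N$ is normal, it meets every cube stabiliser trivially. ∎

Let $\Theta$ be the finite graph whose vertices are the pairs $(s,qQ_{\hat s})$, with $s\in S$ and $q\in Q$. We join $(s,qQ_{\hat s})$ to $(t,q'Q_{\hat t})$ when $s\ne t$, $m_{st}<\infty$ and the two cosets meet.

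Give the edge of $X$ from $(gG_T,T)$ to $(gG_{T\cup\{s\}},T\cup\{s\})$ the *label* $(s,\bar gQ_{\hat s})$. This is well defined because $G_T\le G_{\hat s}$, and it is invariant under $N$. Parallel edges of a cube have the same label and orientation, and the labels of different directions of a cube are adjacent in $\Theta$. The labelling therefore defines a combinatorial map $\phi$ from $N\backslash X$ to the Salvetti complex of $\Theta$.

**Lemma 3.3.2.** *The map $\phi$ is a local isometry.*

*Proof.* Since $N$ acts freely, we may work at a vertex $(gG_T,T)$ of $X$.

We first show that distinct edges at this vertex have distinct labels. Two distinct edges of the same type $s$ must both be downward. Let their cosets be $hG_{T\setminus\{s\}}$ and $h'G_{T\setminus\{s\}}$. If their labels agree, then $h^{-1}h'$ maps into $Q_{\hat s}$. Lemma 3.3.1 with $t=s$ gives $h^{-1}h'\in G_{T\setminus\{s\}}$, so the edges coincide.

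Now take two edges at this vertex whose labels are adjacent in $\Theta$. Their types satisfy $s\ne t$ and $m_{st}<\infty$. We must show that they span a square. If at least one of them is upward, this follows from (X1) or (X2).

Suppose then that both are downward, with cosets $hG_{T\setminus\{s\}}$ and $h'G_{T\setminus\{t\}}$. Adjacency of the labels says that $\bar g\bar hQ_{\hat s}$ meets $\bar g\bar h'Q_{\hat t}$, so $h^{-1}h'$ maps into $Q_{\hat s}Q_{\hat t}$. Lemma 3.3.1 gives
$$h^{-1}h'\in G_{T\setminus\{s\}}G_{T\setminus\{t\}} .$$
The two cosets therefore meet, and the edges span a square by (X3). ∎

We can now prove the main result.

**Theorem 3.3.3.** *Every Shephard group of type FC is virtually compact special. More precisely, if $\pi$ satisfies (2) and $N$ is the corresponding congruence subgroup, then $N\backslash X$ is a compact special cube complex with fundamental group $N$.*

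*Proof.* The subgroup $N$ has finite index, so it acts cocompactly on $X$. By Proposition 3.2.1 and Lemma 3.3.1, the quotient is non-positively curved with fundamental group $N$. It is special by Lemma 3.3.2. ∎

**Corollary 3.3.4.** *Let $G$ be a Shephard group of type FC. Then a finite index subgroup of $G$ embeds in a right-angled Artin group. The group $G$ embeds in $\mathrm{GL}_n(\mathbb Z)$ for some $n$, and so is residually finite. Every subgroup of $G$ is either virtually abelian or has a finite index subgroup mapping onto a non-abelian free group.*

*Proof.* The first assertion holds because local isometries are injective on fundamental groups. Right-angled Artin groups are linear over $\mathbb Z$ [13], and inducing a representation from $N$ to $G$ gives the second. The last follows from the theorem of Antolín and Minasyan [2] that a subgroup of a right-angled Artin group is either abelian or maps onto a non-abelian free group. ∎

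## 3.4 An example

Suppose that every generator has order three and every label lies in $\{2,3,\infty\}$. By Theorem 1.2.1, the diagram is of type FC exactly when every connected complete subset is a path with at most four nodes.

For instance, take generators $a,b,c,d,e$ with $m_{ab}=m_{cd}=\infty$. Let $a$ and $b$ commute with $c$ and $d$, and let $e$ satisfy the braid relation of length three with each of the others. The maximal complete subsets are four copies of $3[3]3[3]3$. The diagram is connected, and the group is not hyperbolic, since it contains $(C_3*C_3)\times(C_3*C_3)$.

One finite field serves for the whole family. Consider a path with $n\le4$ nodes and scale the roots to have squared length $3$. The Gram determinants of the paths with $0,1,2,3,4$ nodes are $D_k=1,3,6,9,9$. We have $|\langle\alpha_s,w_s\rangle|^2=3$, and so
$$|w_t|^2=3D_{t-1}D_{n-t}/D_n\le6 .$$
Equation (1) now gives $|c_{st}(h)|^2\le48$.

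Our symmetric Cartan matrix differs from the one in Section 2.4 by rescaling with twelfth roots of unity. Each $c_{st}(h)$ is therefore an Eisenstein integer times such a root. A non-zero one thus divides an integer between $1$ and $48$ in $\mathbb Z[e^{\pi i/6}]$.

Since $61\equiv1 \bmod 12$, there is a homomorphism $\mathbb Z[e^{\pi i/6}]\to\mathbb F_{61}$. Sending the transcendental entries to zero, we obtain a homomorphism $\pi$ satisfying (2). The kernel of the resulting map $G\to\mathrm{GL}_{2|S|}(\mathbb F_{61})$ is compact special.

# 4 Discussion and Further Directions

We have seen that a Shephard group of type FC has a special congruence subgroup. The argument of Section 3.3 used the equivalence between $c_{st}(g)=0$ and $g\in G_{\hat s}G_{\hat t}$ only inside the finite groups $G_T$. This is why the transcendental entries could be discarded in Section 3.4. The same argument should apply to other amalgams of finite groups over flag complexes, provided one can find a finite quotient for which Lemma 3.3.1 holds.

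There are two directions in which our results stop. First, type FC here requires the Shephard groups of complete subsets to be finite, and not merely the corresponding Coxeter groups. For $p\ge7$ the group $p[3]p$ has infinite centre and is not CAT(0) [9]. Its centre has finite image under the reflection representation, so the method of Chapter 2 cannot decide residual finiteness for diagrams containing such an edge.

Second, Goldman [8] also constructs CAT(0) complexes for many Shephard groups which are not of type FC. Theorem 2.5.3 shows that the admissible ones are linear. It says nothing about, for example, the triangle with three generators of order three and all labels equal to three. The Cartan matrix of a cycle has a free parameter which cannot be removed by rescaling. It would be interesting to know whether a transcendental value of this parameter gives a faithful representation.
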